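\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp stability estimates for subcritical and critical SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare strong solutions of SDEs with singular drifts and Sobolev diffusion coefficients, measuring the difference of the drifts in a parabolic norm of order $-1$. We obtain a Lipschitz estimate in the whole Krylov--R\"ockner range, the modulus $\delta\exp(C|\log\delta|^{1-1/q})$ on the critical line $2/q+d/p=1$, $q<\infty$, and the H\"older exponent $1-C\beta$ for coefficients with a small form bound $\beta$. These moduli are optimal up to the value of $C$. In the Krylov--R\"ockner setting we also identify the optimal norms, through a two-sided estimate. As an application, we settle a conjecture of Galeati and Ling on strong compactness of solutions.
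\end{abstract}
\maketitle

\section{Introduction}
We study how the solution of
\begin{equation}\label{sde}
\dd X_t=b_t(X_t)\dd t+\sigma_t(X_t)\dd W_t,\qquad t\in[0,T],
\end{equation}
depends on $(X_0,b,\sigma)$. Here $X$ takes values in $\R^d$, $d\geq1$, and $W$ is a $k$-dimensional Brownian motion independent of $X_0$. The matrix $a=\sigma\sigma^*$ is always assumed to satisfy
\begin{equation}\label{ell}
K^{-1}I\leq a\leq KI.
\end{equation}
For two solutions with data $(X_0^i,b^i,\sigma^i)$ and the same noise, we want to estimate
\[
\Delta:=\Big\|\sup_{t\leq T}|X^1_t-X^2_t|\Big\|_{L^m_\omega},\qquad m\in[1,\infty).
\]

Let $\mathcal J_1=\{(p,q)\in(2,\infty)^2:2/q+d/p<1\}$. Galeati and Ling \cite{GL} work under the following condition of Krylov--R\"ockner type \cite{KR}:
\begin{itemize}
\item[(KR)] $k=d$, $\sigma$ is uniformly continuous in $x$, uniformly in $t$, and $b\in L^{q_1}_tL^{p_1}_x$, $\nabla\sigma\in L^{q_2}_tL^{p_2}_x$ with $(p_1,q_1),(p_2,q_2)\in\mathcal J_1$.
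\end{itemize}
Their main result, \cite[Theorem 1.2]{GL}, gives
\begin{equation}\label{GL}
\Delta\lesssim\|X^1_0-X^2_0\|_{L^m_\omega}+\|b^1-b^2\|_{L^q_tW^{-1,p}_x}+\|\sigma^1-\sigma^2\|_{L^{\tilde q}_tL^{\tilde p}_x}
\end{equation}
for $(\tilde p,\tilde q)\in\mathcal J_1$, under the additional restrictions
\begin{equation}\label{extra}
(p,q)=(p_1,q_1),\qquad 4/q_1+d/p_1<1,\qquad q_2=\infty.
\end{equation}
Without \eqref{extra}, it gives \eqref{GL} with $b^1-b^2$ measured in $L^{q/2}_tL^{p/2}_x$, $(p,q)\in\mathcal J_1$.

We shall use three kinds of spaces. Set $\|g\|_{\tilde L^p}=\sup_z\|g\|_{L^p(B_1(z))}$. A finite sum
\[
E=\sum\nolimits_jL^{q_j}_t\tilde L^{p_j}_x,\qquad p_j\in[2,\infty],\quad q_j\in[2,\infty),
\]
with the usual infimum norm, is called \emph{subcritical} if $2/q_j+d/p_j<1$ for all $j$, and \emph{critical} if $2/q_j+d/p_j=1$ for all $j$. Next, given $\beta>0$ and $0\leq\ell\in L^1(0,T)$, we write $g\in\bF(\beta,\ell)$ if, for a.e.\ $t$,
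\[
\|g_t\psi\|_{L^2}^2\leq\beta^2\|\nabla\psi\|_{L^2}^2+\ell_t\|\psi\|_{L^2}^2\qquad\forall\,\psi\in H^1(\R^d).
\]
Such functions are called \emph{form-bounded}. They form a space $\bF$ with norm
\[
\|g\|_{\bF}=\inf\{N>0:\ g/N\in\bF(1,\ell)\text{ for some $\ell$ with }\|\ell\|_{L^1}\leq1\}.
\]

\begin{assumption}\label{ass}
Condition \eqref{ell} holds, and $|b|+|\nabla\sigma|\in\bF(\beta,\ell)$ with $0<\beta\leq\beta_0$ and $\|\ell\|_{L^1}\leq M$. Here $\beta_0=\beta_0(d,k,K)\leq1$ is a small constant, fixed in Section \ref{sec2}.
\end{assumption}

If $|b|+|\nabla\sigma|$ lies in a subcritical or critical space, then $\beta$ can be taken arbitrarily small, whatever the norm is (Lemma \ref{embed}). For $d\geq3$ the assumption also covers $C_tL^d_x$ and small balls of $L^\infty_tL^{d,\infty}_x$. By \emph{the solution} of \eqref{sde} we mean the limit of the solutions with mollified coefficients. It exists and is a strong solution (Proposition \ref{exist}). In particular, under (KR) it is the pathwise unique solution considered in \cite{GL,XXZZ}.

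For $E$ subcritical, critical or equal to $\bF$, define
\begin{equation}\label{neg}
\|f\|_{E^{-1}}=\inf\Big\{\|v\|_{L^\infty_{t,x}}+\|\nabla v\|_E+\|F\|_E+\big\||h|^{1/2}\big\|_E^2:\ f=\partial_tv+\dv F+h\Big\},
\end{equation}
the identity being understood in distributions, and set
\[
\delta_E=\|X^1_0-X^2_0\|_{L^m_\omega}+\|b^1-b^2\|_{E^{-1}}+\|\sigma^1-\sigma^2\|_E.
\]
One always has $\delta_\bF\lesssim\delta_E$. Our main result is the following.

\begin{theorem}\label{main}
Let $m\in[1,\infty)$ and let $\sigma^1,\sigma^2$ satisfy \eqref{ell}.
\begin{itemize}
\item[(i)] If $E$ is subcritical and $\||b^i|+|\nabla\sigma^i|\|_E\leq M$ for $i=1,2$, then $\Delta\leq C\delta_E$.
\item[(ii)] If $E$ is critical, $q=\max_jq_j$, and $\||b^i|+|\nabla\sigma^i|\|_E\leq M$ for $i=1,2$, then
\[
\Delta\leq C\delta_\bF\exp\Big(C\big(\log_+(1/\delta_\bF)\big)^{1-1/q}\Big).
\]
\item[(iii)] There are $c_1=c_1(d,k,K,m)$ and $C_1=C_1(d,k,K,m,T)$ such that, if both pairs satisfy Assumption \ref{ass} with $\beta\leq1/(2c_1)$, then
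\[
\Delta\leq e^{C_1(1+M)/\beta}\big(\delta_\bF^{\,1-c_1\beta}+\delta_\bF\big).
\]
\item[(iv)] Let $E$ be subcritical. There is $\beta_1=\beta_1(d,k,K,m,E)>0$ such that, if both pairs satisfy Assumption \ref{ass} with $\beta\leq\beta_1$, if $X^1_0=X^2_0$ and if $b^1-b^2=\dv F+h$, then
\[
\Delta\leq C\Big(\|F\|_E+\big\||h|^{1/2}\big\|_E^2+\|\sigma^1-\sigma^2\|_E\Big).
\]
\end{itemize}
The constant $C$ depends only on $d,k,K,m,T,M$ and $E$.
\end{theorem}

Let $(p,q)\in\mathcal J_1$ be one of the pairs defining $E$. Then $\|f\|_{E^{-1}}$ is controlled by each of $\|f\|_{L^{q/2}_tL^{p/2}_x}$ and $\|f\|_{L^q_tW^{-1,p}_x}$, because $W^{-1,p}=L^p+\dv L^p$. Hence (i) contains both estimates of \cite[Theorem 1.2]{GL}. It gives \eqref{GL} \emph{for all} $(p,q),(\tilde p,\tilde q)\in\mathcal J_1$, without \eqref{extra} and without uniform continuity of $\sigma$. By (iv), the same estimate holds for critical coefficients when the initial data agree.

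The norm \eqref{neg} is also of negative order in time. For instance, if $f_0\in L^p_x$, then $\|\cos(t/\eps^2)f_0\|_{E^{-1}}\lesssim\eps$: take for $v$ the mollification of $\eps^2\sin(t/\eps^2)f_0$ at scale $\eps$.

The losses in (ii) and (iii) do occur, and subcriticality is needed in (i) and (iv).

\begin{proposition}\label{sharp}
Let $\sigma=I$, and let $X^x$ be the solution started from $x$.
\begin{itemize}
\item[(a)] Let $2/q+d/p=1$, $q<\infty$ and $M>0$. There is $c>0$ such that for every small $\delta$ some smooth drift with $\|b\|_{L^q_tL^p_x}\leq M$ satisfies
\[
\E|X_T^{\delta e_1}-X^0_T|\geq c\,\delta\exp\big(c(\log(1/\delta))^{1-1/q}\big).
\]
The same lower bound holds for two solutions started from $0$, with suitable drifts in this ball such that $b^1-b^2=\dv F$ and $\|F\|_{L^q_tL^p_x}\leq M\delta$.
\item[(b)] Let $d\geq3$ and $c_d=(d-2)/(2d+6)$. For all $\beta,\delta\in(0,1]$ some smooth $b\in\bF(\beta,0)$ satisfies $\E|X_T^{\delta e_1}-X^0_T|\geq c\,\delta^{1-c_d\beta}$, where $c=c(T)>0$.
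\item[(c)] Let $2/q+d/p\geq1$, $b^1=0$ and $X_0^1=X_0^2=0$. There is no $C$ such that $\E|X^1_T-X^2_T|\leq C\|F\|_{L^q_tL^p_x}$ for all $b^2=\dv F$ with $F\in C_c^\infty$ and $|b^2|\leq1$.
\end{itemize}
\end{proposition}

One may still ask for the weakest norms in which a Lipschitz estimate holds. In the setting of \cite{GL} they can be identified. Let $X^{i,s,x}$ be the solutions started from $x$ at time $s$, and let $\xi^{s,x}$ be the solution with coefficients $(0,\sigma^2)$. Put
\[
\|f\|_\sB=\sup_{s,x}\Big\|\int_s^Tf_t(\xi^{s,x}_t)\dd t\Big\|_{L^2_\omega},\qquad
\|\rho\|_\sK=\sup_{s,x}\Big(\E\int_s^T|\rho_t(\xi^{s,x}_t)|^2\dd t\Big)^{1/2}.
\]
These are norms of BMO and Kato type. For $\sigma^2=I$ they involve only Brownian motion. We write $[\,\cdot\,]_T$ for the trace of the quadratic variation.

\begin{theorem}\label{two}
Let both pairs satisfy \eqref{ell} and {\rm(KR)}, and let $m\in[1,\infty)$. Then
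\[
\sup_{s,x}\Big\|\sup_{t\in[s,T]}|X^{1,s,x}_t-X^{2,s,x}_t|+[X^{1,s,x}-X^{2,s,x}]_T^{1/2}\Big\|_{L^m_\omega}\asymp\|b^1-b^2\|_\sB+\|\sigma^1-\sigma^2\|_\sK.
\]
The two constants depend only on $d,K,m,T$ and on the exponents, norms and modulus of continuity in {\rm(KR)}. If $\sigma^1=\sigma^2$, the quadratic variation may be omitted.
\end{theorem}

Stability in Lebesgue norms for subcritical coefficients goes back to Zhang \cite{Z}; see also \cite{LRS}. Negative norms of the drift appear in the work of L\^e and Ling on numerical schemes \cite{LL}, in \cite{GL}, and, for additive fractional noise and H\"older--Besov drifts, in \cite{GG}. Strong rates for singular drifts oscillating in time were obtained in \cite{CHR}.

For critical drifts, Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} constructed flows defined for almost every initial point. Strong solutions from every point are due to R\"ockner and Zhao \cite{RZ}, to Krylov \cite{Kr} for Morrey coefficients, and to Kinzebulatov and Madou \cite{KM} for form-bounded drifts; see \cite{BK} for form-bounded $\nabla\sigma$. Recently Luo and Zhao \cite[Theorem 1.2]{LZ} constructed a flow of strong solutions under Assumption \ref{ass} with $k=d$, unique in a class defined by a Krylov estimate. They also showed that strong existence can fail for large drifts in $L^\infty_tL^d_x$. Thus the smallness of $\beta$ and the restriction $q<\infty$ cannot be dropped. H\"older continuity in the initial point is known in the critical setting \cite{RZ,KM,LZ}. Those three constructions rely on compactness, and we know of no earlier rate in terms of the coefficients for these classes, nor of a sharp modulus or a two-sided estimate.

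The proof of Theorem \ref{main} does not use the Zvonkin transform. We join the two equations by a path of uniformly elliptic ones and differentiate along it. The resulting linear equation is handled by energy estimates for the parabolic systems solved by its moments. This last idea comes from \cite{BFGM}, and is used for the Jacobian under form bounds in \cite{LZ}. Here we add source terms and a maximal inequality, and we track the dependence on the integrability exponent, which is then optimised as in Yudovich's argument \cite{Y}.

\begin{remark}
We do not determine the best values of $\beta_0$ and $c_1$, and Theorem \ref{two} is proved only under (KR).
\end{remark}

\subsection*{Structure of the paper}
Section \ref{prelim} contains preliminaries and Section \ref{abstract} the estimate for linear equations. Theorem \ref{main}, Theorem \ref{two} and Proposition \ref{sharp} are proved in Sections \ref{compare}, \ref{sectwo} and \ref{secsharp}. Section \ref{appl} deals with the compactness conjecture of \cite{GL}.

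\subsection*{Notations and conventions}
Repeated indices are summed, $\sigma_l$ is the $l$-th column of $\sigma$, $\dv F=\partial_iF^i$, and $L=\frac12a:D^2+b\cdot\nabla$. For a process $Z$ we write $\|Z\|_m=\|\sup_t|Z_t|\|_{L^m_\omega}$; this is the norm of $L^m_\omega C_T$. We fix a smooth probability density $\eta$ supported in $B_1$ and set $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$ for $\varphi=\eta$ or $x_i\eta$. Convolutions act in space only.

Let $\mathcal C^q=\bigcap_nL^q(0,T;C^n_b(\R^d))$. A pair $(b,\sigma)$ is \emph{regular} if $b\in\mathcal C^2$ and $\sigma\in\mathcal C^\infty$. A decomposition $f=\partial_tv+\dv F+h$ is regular if $v\in\mathcal C^\infty$ and $\partial_tv,F,h\in\mathcal C^1$. For regular data we freely use the backward Kolmogorov equation and the differentiability in $L^m_\omega C_T$ of solutions with respect to parameters; see \cite[Chapter 2]{K80}. (A deterministic time change reduces integrable bounds in time to uniform ones.)

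\section{Stability estimates}\label{sec2}

\subsection{Preliminaries}\label{prelim}
All our spaces $E$ are lattices and contain the bounded functions. Convolution with a probability measure preserves $\bF(\beta,\ell)$, by Jensen's inequality, and does not increase $\|g\|_E$. It increases $\||h|^{1/2}\|_E$ at most by a constant factor, since $p_j\geq2$. Testing with cutoff functions shows that $\bF\subset L^2_t\tilde L^2_x$.

\begin{lemma}\label{embed}
Let $E$ be critical or subcritical, $\kappa_j=2/(1-d/p_j)$, $\kappa=\max_j\kappa_j$ and $\mu=\min_jq_j/\kappa_j$. If $\|g\|_E\leq M$, there is $\ell^0\geq1$ with $\|\ell^0\|_{L^\mu}\leq C(d,T,M,E)$ such that
\[
g\in\bF(\beta,\beta^{2-\kappa}\ell^0)\qquad\forall\,\beta\in(0,1].
\]
In particular $\|g\|_\bF\lesssim\|g\|_E$. If $E$ is subcritical, then $\mu>1$, and there is $\vartheta>0$ such that $\|\one_Ig\|_\bF\lesssim|I|^\vartheta\|g\|_E$ for all time intervals $I$.
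\end{lemma}

\begin{proof}
Write $g=\sum_jg^j$. The H\"older and Gagliardo--Nirenberg inequalities on a unit cube $D$ give
\[
\|g^j_t\psi\|_{L^2(D)}\lesssim\|g^j_t\|_{\tilde L^{p_j}}\|\psi\|_{H^1(D)}^{d/p_j}\|\psi\|_{L^2(D)}^{1-d/p_j}.
\]
Square this, apply Young's inequality and sum over the cubes. The first claim follows with $\ell^0_t=C(1+\sum_j\|g^j_t\|_{\tilde L^{p_j}}^{\kappa_j})$. For the last claim, lower each $q_j$ to $\kappa_j$ by H\"older's inequality in time.
\end{proof}

Differentiating $\eta_s$ with respect to $s$ gives, with the convention $f*\eta_0=f$,
\begin{equation}\label{moll}
f*\eta_{\eps'}-f*\eta_\eps=\dv F,\quad F^i=\int_{\eps'}^\eps f*(x_i\eta)_s\dd s,\quad\|F\|_E\leq\eps\|f\|_E\qquad(0\leq\eps'\leq\eps).
\end{equation}
Mollification can destroy ellipticity, so we discard the times at which $\ell$ is large, as in \cite[Proposition 2.3]{LZ}. Under Assumption \ref{ass} put
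\begin{equation}\label{approx}
b^\eps=b*\eta_\eps,\qquad\sigma^\eps_t=\one_{\{\ell_t\leq1/\eps\}}\,\sigma_t*\eta_\eps+\one_{\{\ell_t>1/\eps\}}\,(I,0).
\end{equation}

\begin{lemma}\label{appr}
If $\beta_0$ and $\eps$ are small, then $(b^\eps,\sigma^\eps)$ is regular, satisfies \eqref{ell} with $2K$, and
\[
|b^\eps|+|\nabla\sigma^\eps|\leq(|b|+|\nabla\sigma|)*\eta_\eps\in\bF(\beta,\ell),\qquad\|\sigma^\eps-\sigma\|_\bF\lesssim\sqrt\eps.
\]
\end{lemma}

\begin{proof}
By Poincar\'e's inequality and the form bound tested with a cutoff, the variance of $\sigma_t$ under $\eta_\eps(x-y)\dd y$ is at most
\[
C\eps^{2-d}\int_{B_\eps(x)}|\nabla\sigma_t|^2\leq C(\beta^2+\eps^2\ell_t).
\]
Hence $\sigma^\eps(\sigma^\eps)^*\geq(K^{-1}-C\beta^2-C\eps)I$. Moreover $\|\sigma*\eta_\eps-\sigma\|_\bF\leq\eps\|\nabla\sigma\|_\bF$ and $\|\one_{\{\ell>1/\eps\}}\|_\bF\leq(M\eps)^{1/2}$. The other assertions are immediate.
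\end{proof}

From now on $\beta_0$ is taken so small that the estimates proved below for regular pairs also apply with $2K$ in place of $K$.

\subsection{An abstract estimate for linear equations}\label{abstract}
Let $(b,\sigma)$ be regular and satisfy \eqref{ell}, and let $X=X^{s,x}$. Given $n\times n$ matrix fields $G^i,Q\in\mathcal C^1$ and $H^l\in\mathcal C^\infty$, consider
\begin{equation}\label{lin}
\dd Z_t=(\partial_iG^i+Q)_t(X_t)Z_t\dd t+H^l_t(X_t)Z_t\dd W^l_t.
\end{equation}
Let $J^{s,x}$ be its fundamental matrix, so that $J_s^{s,x}=I$. A \emph{majorant} of \eqref{lin} is any function
\[
g\geq|b|+|\nabla\sigma|+|G|+|H|+|Q|^{1/2}.
\]
Note that no derivative of $G$ appears here.

\begin{proposition}\label{key}
Let $g$ be a majorant of \eqref{lin}, and let $m\geq1$.
\begin{itemize}
\item[(a)] There are $c=c(d,k,n,K,m)>0$ and $C=C(d,k,n,K,m,T)$ such that, if $g\in\bF(\beta,\ell)$ and $2\leq r\leq c/\beta$, then
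\[
\sup_s\big\|x\mapsto\|J^{s,x}\|_m^m\big\|_{\tilde L^r}\leq\exp\big(Cr(1+\|\ell\|_{L^1})\big).
\]
\item[(b)] If $E$ is subcritical and $\|g\|_E\leq M$, then $\sup_{s,x}\|J^{s,x}\|_m\leq C(d,k,n,K,m,T,M,E)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $m$ is an even integer. Let $\Gamma$ denote the right-hand side in (a), with $C$ changing from line to line.

\emph{Step 1: an energy inequality.}
For bounded Borel $\zeta:\R^d\to\R^n$ put $P_{s,t}\zeta(x)=\E[(J_t^{s,x})^*\zeta(X_t^{s,x})]$. If $\zeta\in C_b^\infty$, then $U_s=P_{s,t}\zeta$ has bounded spatial derivatives and solves
\[
\partial_sU+LU+(\partial_iG^i+Q)^*U+\sigma_{il}(H^l)^*\partial_iU=0,\qquad U_t=\zeta.
\]
Fix $z\in\R^d$, and let $w=\exp(-\sqrt{1+|x-z|^2})$, $V=wU$ and $\bar g=1+g$. Write $(\partial_iG^i)^*U=\partial_i(G^{i*}U)-G^{i*}\partial_iU$, put $L$ in divergence form, and use $|\nabla w|\leq w$. This gives
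\[
-\partial_sV=\tfrac12\partial_i(a_{ij}\partial_jV)+\partial_iR^i+S,\qquad|R|\lesssim\bar g|V|,\quad|S|\lesssim\bar g|\nabla V|+\bar g^2|V|.
\]
Set $\psi=|V|^{r/2}$ and $D=\int|V|^{r-2}\big(|\nabla V|^2+(r-2)|\nabla|V||^2\big)$. Testing with $r|V|^{r-2}V$ and using the Cauchy--Schwarz inequality, we get
\[
-\frac{\mathrm d}{\mathrm ds}\|\psi\|_{L^2}^2+\frac r{2K}D\leq Cr^{3/2}D^{1/2}\|\bar g\psi\|_{L^2}+Cr\|\bar g\psi\|_{L^2}^2\leq\frac r{4K}D+Cr^2\|\bar g\psi\|_{L^2}^2.
\]
Now $rD\geq2\|\nabla\psi\|_{L^2}^2$. Therefore, if $g\in\bF(\beta,\ell)$ and $r\beta\leq c$ with $c$ small,
\begin{equation}\label{energy}
-\frac{\mathrm d}{\mathrm ds}\|\psi\|_{L^2}^2+\frac1{4K}\|\nabla\psi\|_{L^2}^2\leq Cr^2(1+\ell_s)\|\psi\|_{L^2}^2.
\end{equation}
Applying Gr\"onwall's lemma and taking the $r$-th root,
\begin{equation}\label{prop}
\|wP_{s,t}\zeta\|_{L^r}\leq\exp\Big(Cr\int_s^t(1+\ell)\Big)\|w\zeta\|_{L^r}.
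\end{equation}
This inequality is stable under bounded pointwise limits, so it holds for all bounded Borel $\zeta$.

\emph{Step 2: moments at time $T$.}
Fix a grid $s=t_0<\dots<t_N=T$ and Borel matrix fields $\Pi_0,\dots,\Pi_{N-1}$ of operator norm at most $1$. Let $Z$ start from a unit vector $e$, be multiplied by $\Pi_i(X_{t_i})$ at time $t_i$, and solve \eqref{lin} between the grid times. For constant $\zeta$, the Markov property gives
\[
\E[\zeta\cdot Z_T]=e\cdot\big(\Pi_0^*P_{t_0,t_1}\cdots\Pi_{N-1}^*P_{t_{N-1},t_N}\zeta\big)(x).
\]
Since $z$ is arbitrary, \eqref{prop} yields $\|\E Z_T\|_{\tilde L^r}\leq\Gamma$, independently of the grid.

By It\^o's formula, $Z^{\otimes j}$ is a process of the same kind, with multipliers $\Pi_i^{\otimes j}$ and majorant $C_jg$. Indeed, the new $G$ and $H$ are linear in the old ones, and the new $Q$ is a linear function of $Q$ plus a quadratic function of $H$. For even $j$, $|Z|^j$ is a linear function of $Z^{\otimes j}$. After decreasing $c$ we thus have
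\begin{equation}\label{fixed}
\big\|\E|Z_T|^j\big\|_{\tilde L^r}\leq\Gamma,\qquad j=2,4,\dots,4m+4.
\end{equation}
This applies to the columns of $J$. It also applies to those of $(J^{-1})^*$, which solve \eqref{lin} with coefficients $-G^{i*}$, $(H^lH^l-Q)^*$ and $-H^{l*}$.

\emph{Step 3: the supremum in time.}
Let $\Theta_t(y)=\E|(J_T^{t,y})^{-1}|^2$ and $J=J^{s,x}$. The flow property gives $\Theta_t(X_t)=\E[|J_tJ_T^{-1}|^2\,|\,\mathcal F_t]$. Hence $|J_t|^2\leq\Theta_t(X_t)\,\E[|J_T|^2\,|\,\mathcal F_t]$. With $\Theta^*=\max_i\Theta_{t_i}(X_{t_i})$, Doob's inequality yields
\begin{equation}\label{doob}
\E\max_i|J_{t_i}|^m\leq\E(\Theta^*)^m+C\,\E|J_T|^{2m}.
\end{equation}
For $\lambda\geq1$, let $\tau$ be the first $t_i$ with $\Theta_{t_i}(X_{t_i})>\lambda$, and let $\tau=T$ if there is none. By the conditional Jensen inequality,
\[
\lambda^{m+1}\,\mathbb P(\Theta^*>\lambda)\leq\E|J_\tau J_T^{-1}|^{2m+2}\leq\E|J_\tau|^{4m+4}+\E|J_T^{-1}|^{4m+4}.
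\]
Consider the pair $(Z',Z'')=(\one_{\{t\leq\tau\}}J_te,\,J_{t\wedge\tau}e)$. Between grid times it solves
\[
\dd Z'=\dd Z''=(\partial_iG^i+Q)Z'\dd t+H^lZ'\dd W^l,
\]
and at time $t_i$ its first component is multiplied by $\one_{\{\Theta_{t_i}\leq\lambda\}}(X_{t_i})$. So \eqref{fixed} applies to this pair, and $\|\mathbb P(\Theta^*>\lambda)\|_{\tilde L^r}\leq\Gamma\lambda^{-m-1}$. Integrating against $m\lambda^{m-1}\dd\lambda$ gives $\|\E(\Theta^*)^m\|_{\tilde L^r}\leq\Gamma$. Insert this in \eqref{doob} and refine the grid. Monotone convergence proves (a).

\emph{Step 4: the subcritical case.}
We use Moser's iteration. Take $t=T$ and a constant unit vector $\zeta$ in Step 1. By Lemma \ref{embed} with $\beta=c/r$, inequality \eqref{energy} holds for every $r\geq2$ with right-hand side $Cr^\kappa\ell^0_s\|\psi\|_{L^2}^2$, where $\ell^0\in L^\mu$ and $\mu>1$. Let $\nu$ be the conjugate exponent of $\mu$, and set $\chi=1+2/(d\nu)$ and $A_r=1\vee\|V\|_{L_t^{r\nu}L^r_x}$. The Gagliardo--Nirenberg inequality
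\[
\|\psi\|_{L^{2\chi}}\lesssim\|\nabla\psi\|_{L^2}^{1/(\nu\chi)}\|\psi\|_{L^2}^{1-1/(\nu\chi)}
\]
and the integrated form of \eqref{energy} give
\[
\|\psi\|^2_{L_t^{2\nu\chi}L_x^{2\chi}}\lesssim\|\psi\|^2_{L^\infty_tL^2_x}+\|\nabla\psi\|^2_{L^2_{t,x}}\lesssim1+r^\kappa\|\psi\|^2_{L_t^{2\nu}L^2_x}.
\]
That is, $A_{\chi r}\leq(Cr^\kappa)^{1/r}A_r$. Since $A_2\leq C$ by \eqref{prop}, iteration along $r=2\chi^j$ gives $\|V\|_{L^\infty}\leq C$. As $U$ is continuous and $z$ is arbitrary, $\sup_{s,x}|\E J_T^{s,x}|\leq C$. Applying this to tensor powers as in Step 2, we see that $\E|J_T|^{2m}$ and $\Theta$ are uniformly bounded. Now \eqref{doob} proves (b).
\end{proof}

The Jacobian $\nabla_xX^{s,x}$ is the fundamental matrix of \eqref{lin} with $G^i=b\otimes e_i$, $Q=0$ and $H^l=\nabla\sigma_l$. Derivatives with respect to the coefficients fit in the same framework.

\begin{corollary}\label{source}
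Let $f=\partial_tv+\dv F+h$ be a regular decomposition, let $\rho\in\mathcal C^\infty$, and let $Z^{s,x}$ solve
\begin{equation}\label{var}
\dd Z=(\nabla b\,Z+f)\dd t+(\nabla\sigma_l\,Z+\rho_l)\dd W^l,\qquad Z_s=0,
\end{equation}
with coefficients evaluated along $X^{s,x}$. Suppose that
\[
\|v\|_{L^\infty}+\|\nabla v\|_E+\|F\|_E+\big\||h|^{1/2}\big\|_E^2+\|\rho\|_E\leq\delta.
\]
\begin{itemize}
\item[(a)] If $E=\bF$, $|b|+|\nabla\sigma|\in\bF(\beta,\ell)$, $\beta\leq1$ and $2\leq r\leq c/\beta$, then
\[
\sup_s\big\|x\mapsto\|Z^{s,x}\|_m^m\big\|_{\tilde L^r}\leq\delta^m\exp\big(C(1+\|\ell\|_{L^1})/\beta\big).
\]
\item[(b)] If $E$ is subcritical and $\||b|+|\nabla\sigma|\|_E\leq M$, then $\sup_{s,x}\|Z^{s,x}\|_m\leq C\delta$.
\end{itemize}
The constants have the same dependence as in Proposition \ref{key}.
\end{corollary}

\begin{proof}
By It\^o's formula, $\hat Z=Z-v(X)$ solves the equation in \eqref{var} with sources
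\[
\dv F+h+\nabla b\,v-Lv=\dv\hat F+\hat h,\qquad\hat\rho_l=\rho_l+\nabla\sigma_l\,v-\nabla v\,\sigma_l,
\]
where
\[
\hat F^i=F^i+v^ib-\tfrac12a_{ij}\partial_jv,\qquad\hat h=h-b\dv v-\big(b^j-\tfrac12\partial_ia_{ij}\big)\partial_jv.
\]
Put $g=|b|+|\nabla\sigma|$ and $\gamma=(|\nabla v|+|F|+|\rho|)/\delta+|h/\delta|^{1/2}$. Then $\|\gamma\|_E\leq2$ and
\[
|\hat F|+|\hat\rho|\lesssim\delta(g+\gamma),\qquad|\hat h|\lesssim\delta(\gamma^2+g\gamma).
\]
For $\theta\in(0,1]$, the $\R^{d+1}$-valued process $(\theta^2\hat Z/\delta,1)$ therefore solves an equation \eqref{lin} with majorant $C(g+\theta\gamma)$. Its initial value has norm at most $2$. For (b), take $\theta=1$ and apply Proposition \ref{key}(b). For (a), take $\theta=\beta$. The majorant then lies in $\bF(C\beta,\ell')$ with $\|\ell'\|_{L^1}\lesssim1+\|\ell\|_{L^1}$, so Proposition \ref{key}(a) applies. The factor $\beta^{-2m}$ is absorbed in the exponential.
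\end{proof}

We also need some occupation estimates. Bounds of this type are known, see \cite[Lemma 2.5]{LZ}, but they follow quickly from the above.

\begin{lemma}\label{occ}
Let $(b,\sigma)$ be regular and satisfy Assumption \ref{ass} with $\beta_0$ small. For Borel $\varphi,\theta\geq0$, $\tau\in(0,T]$ and $d+2\leq r\leq c/\beta$,
\begin{gather}
\E\int_s^T\varphi_t(X_t^{s,x})\dd t\leq C\|\varphi\|_\bF,\label{kry}\\
\E\,\theta(X^{0,x}_\tau)\leq C\tau^{-(d+2)/r}\|\theta\|_{\tilde L^r},\label{dens}\\
\E\int_0^Tt^{1/2}|b_t(X_t^{0,x})|^2\dd t\leq C.\label{ui}
\end{gather}
Here $c=c(d,k,K)>0$ and $C=C(d,k,K,T,M,\beta)$.
\end{lemma}

\begin{proof}
First let $\varphi\in\mathcal C^2$ with $\|\varphi\|_\bF<1$, and set $A^x_t=\int_s^t\varphi(X^{s,x})$. The processes $(\beta^2A^x,1)$ and $(\partial_{x_i}X^{s,x},\beta\partial_{x_i}A^x)$ solve equations \eqref{lin} with majorant $C(1+|b|+|\nabla\sigma|+\beta\varphi)$. Thus $x\mapsto\E A_T^x$ and its gradient are bounded in $\tilde L^{2d}$, and Morrey's inequality gives \eqref{kry}. Since $\|\varphi\|_\bF\lesssim\|\varphi\|_{L_t^{d+2}\tilde L_x^{d+2}}$, the occupation measure is absolutely continuous. The general case of \eqref{kry} follows by mollification and Fatou's lemma.

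For \eqref{dens}, we may take $\theta$ bounded. Let $\varphi_s(y)=\E\,\theta(X_\tau^{s,y})$ for $s\leq\tau$, and $N=r/(d+2)$. Inequality \eqref{prop} with $G=Q=H=0$ gives $\|\varphi_s\|_{\tilde L^r}\lesssim\|\theta\|_{\tilde L^r}$. By the Markov property, Jensen's inequality and \eqref{kry},
\[
\tau\,\varphi_0(x)^N\leq\E\int_0^\tau\varphi_s(X_s^{0,x})^N\dd s\lesssim\sup_{s\leq\tau}\|\varphi_s\|_{\tilde L^r}^N.
\]
This proves \eqref{dens}.

Finally, let $\theta(y)=\E\int_\tau^T|b|^2(X^{\tau,y})$. It is bounded in $\tilde L^{4(d+2)}$, uniformly in $\tau$, by Proposition \ref{key}(a) with $n=1$, $Q=|b|^2$ and $G=H=0$. So \eqref{dens} gives $\E\int_\tau^T|b|^2(X^{0,x})\leq C\tau^{-1/4}$. Integrating against $\tau^{-1/2}\dd\tau$ yields \eqref{ui}.
\end{proof}

\subsection{Comparison of two SDEs}\label{compare}
Set $f=b^2-b^1$ and $\rho=\sigma^2-\sigma^1$. The segment from $\sigma^1$ to $\sigma^2$ may contain degenerate matrices. We therefore add an independent copy $W'$ of $W$ and consider, for $\alpha\in[0,\pi/2]$, the SDE driven by $(W,W')$ with coefficients
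\begin{equation}\label{path}
b^{(\alpha)}=b^1+\sin^2\!\alpha\;f,\qquad\sigma^{(\alpha)}=\big(\sigma^1+\sin^2\!\alpha\;\rho,\ \sin\alpha\cos\alpha\;\rho\big).
\end{equation}
Expanding the product gives $\sigma^{(\alpha)}(\sigma^{(\alpha)})^*=\cos^2\!\alpha\;a^1+\sin^2\!\alpha\;a^2$, so \eqref{ell} holds along the path. Moreover
\[
|b^{(\alpha)}|+|\nabla\sigma^{(\alpha)}|\leq2\sum_{i=1,2}(|b^i|+|\nabla\sigma^i|),\qquad\partial_\alpha b^{(\alpha)}=\sin(2\alpha)f,\qquad|\partial_\alpha\sigma^{(\alpha)}|=|\rho|.
\]

\begin{lemma}\label{apriori}
Parts {\rm(i)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{main} hold for regular pairs, if only regular decompositions of $f$ are admitted.
\end{lemma}

\begin{proof}
By conditioning, and Jensen's inequality in case (iii), we may assume that the initial data are points $x^1,x^2$. Let $Y^{\alpha,y}$ be the solution with coefficients \eqref{path} started from $y$. Then $Z^{\alpha,y}=\partial_\alpha Y^{\alpha,y}$ solves \eqref{var} for these coefficients, with sources $\partial_\alpha b^{(\alpha)}$ and $\partial_\alpha\sigma^{(\alpha)}$, and
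\begin{equation}\label{ftc}
\|X^{1,y}-X^{2,y}\|_m\leq\int_0^{\pi/2}\|Z^{\alpha,y}\|_m\dd\alpha.
\end{equation}

(i) By Corollary \ref{source}(b), the right-hand side of \eqref{ftc} is at most $C\delta_E$. By Proposition \ref{key}(b), $\sup_y\|\nabla_yX^{2,y}\|_m\leq C$. These two bounds give the claim.

(iii) Let $\delta>\delta_\bF$, $\Gamma=e^{C(1+M)/\beta}$ and $r=d/(c_1\beta)\geq2d$, with $c_1$ large. Corollary \ref{source}(a), \eqref{ftc} and Proposition \ref{key}(a) give
\[
\big\|y\mapsto\|X^{1,y}-X^{2,y}\|_m\big\|_{\tilde L^r}\leq\Gamma\delta,\qquad\big\|y\mapsto\|\nabla_yX^{i,y}\|_m\big\|_{\tilde L^r}\leq\Gamma.
\]
By the first bound, there is $y$ with $|y-x^1|\leq\delta\wedge1$ and
\[
\|X^{1,y}-X^{2,y}\|_m\leq C\Gamma\delta(\delta\wedge1)^{-d/r}.
\]
Next apply Morrey's inequality to linear functionals of $y\mapsto X^{i,y}\in L^m_\omega C_T$. Its constant is uniform in $r\geq2d$. The second bound then gives
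\[
\|X^{i,x^i}-X^{i,y}\|_m\leq C\Gamma\big(|x^i-y|^{1-d/r}+|x^i-y|\big).
\]
Since $|x^i-y|\leq2\delta$, the triangle inequality proves (iii).

(iv) We may take $\beta=\beta_1$. Let $\delta$ be the sum of norms in the statement, and fix $\alpha$. Put $\tau_j=2^{-j}T$. By linearity $Z^{\alpha,x^1}=\sum_{j\geq1}Z^j$, where $Z^j$ solves \eqref{var} with both sources multiplied by $\one_{(\tau_j,2\tau_j]}$. By Lemma \ref{embed}, these sources satisfy the hypothesis of Corollary \ref{source}(a) with $v=0$ and with $C\tau_j^\vartheta\delta$ in place of $\delta$.

Since $Z^j$ vanishes up to time $\tau_j$, the Markov property gives $\|Z^j\|_m^m=\E\,\theta_j(Y^{\alpha,x^1}_{\tau_j})$ for a function $\theta_j$ with $\|\theta_j\|_{\tilde L^r}\lesssim(\tau_j^\vartheta\delta)^m$. Take $r=2(d+2)/\vartheta$, which is allowed if $\beta_1$ is small. Then \eqref{dens} yields $\|Z^j\|_m\lesssim\tau_j^{\vartheta/2}\delta$. Sum over $j$ and use \eqref{ftc}.
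\end{proof}

\begin{proposition}\label{exist}
Let Assumption \ref{ass} hold with $\beta_0$ small, and let $X^\eps$ be the solution with coefficients \eqref{approx} and initial datum $X_0$. There is a strong solution $X$ of \eqref{sde} such that $\|X^\eps-X\|_2\to0$. It does not depend on the choice of $(\beta,\ell)$.
\end{proposition}

\begin{proof}
By \eqref{moll}, Lemma \ref{appr} and case (iii) of Lemma \ref{apriori}, we have $\|X^\eps-X^{\eps'}\|_2\lesssim\eps^{1/4}$ for $\eps'\leq\eps$. This holds even if the two approximations use different $(\beta,\ell)$. So the limit $X$ exists, is independent of this choice, and is adapted to $(X_0,W)$.

By \eqref{kry}, the laws of $(t,X^\eps_t)$ under $\mathrm dt\otimes\mathbb P$ have densities bounded in $L^{(d+2)/(d+1)}$, and hence so does their limit. Since $b^\eps\to b$ locally in measure, it follows that $b^\eps(X^\eps)-b(X^\eps)\to0$ in measure. By Lusin's theorem, $b(X^\eps)\to b(X)$ in measure too. The same holds for $\sigma$. By \eqref{ui}, for measurable $S\subset[0,T]\times\Omega$,
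\[
\int_S|b^\eps(X^\eps)|\dd t\dd\mathbb P\leq C\Big(\int_St^{-1/2}\dd t\dd\mathbb P\Big)^{1/2}.
\]
So $b^\eps(X^\eps)$ is uniformly integrable, while $\sigma^\eps$ is bounded. We can pass to the limit in the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Approximate both pairs by \eqref{approx}, using the same function $\ell=\ell^1+\ell^2$. Then $|\sigma^{1,\eps}-\sigma^{2,\eps}|\leq|\rho|*\eta_\eps$. Mollifying a decomposition of $f$ gives a regular decomposition of $b^{2,\eps}-b^{1,\eps}$, whose norms are larger at most by a constant factor. Hence (i), (iii) and (iv) follow from Lemma \ref{apriori} and Fatou's lemma.

In case (ii) we have $\kappa=q$ in Lemma \ref{embed}. Thus (iii) applies for every $\beta\leq\beta_*:=\beta_0\wedge(2c_1)^{-1}$, with $C\beta^{2-q}$ in place of $M$. It gives
\[
\Delta\leq2\delta_\bF\exp\big(C\beta^{1-q}+c_1\beta\log_+(1/\delta_\bF)\big).
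\]
It remains to choose $\beta=\beta_*\wedge(\log_+(1/\delta_\bF))^{-1/q}$.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds for Stratonovich equations, with different constants. Indeed, the It\^o corrections $\frac12\nabla\sigma_l^i\,\sigma^i_l$ are bounded by $C|\nabla\sigma^i|$. Their difference is $\dv F+h$, with $|F|\lesssim|\rho|$ and $|h|\lesssim|\rho|(|\nabla\sigma^1|+|\nabla\sigma^2|)$. Therefore $\|F\|_E+\||h|^{1/2}\|_E^2\lesssim\|\rho\|_E$.
\end{remark}

\subsection{The two-sided estimate}\label{sectwo}
Here we do use the Zvonkin transform, as in \cite{GL}. We recall \cite[Lemma 2.2]{GL}, which is derived from \cite[Theorem 3.2]{XXZZ}. Under \eqref{ell} and (KR) there are $\lambda_0,\eps_0,C>0$, depending only on the data listed in Theorem \ref{two}, such that for $\lambda\geq\lambda_0$ the solution of $(\partial_t+L^1-\lambda)u=-b^1$, $u_T=0$, satisfies
\begin{equation}\label{zv}
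\lambda^{\eps_0}\|u\|_{L^\infty_tC^1_x}+\big\||\partial_tu|+|D^2u|\big\|_{L^{q_1}_tL^{p_1}_x}\leq C.
\end{equation}
The new point is Step 2 below: multiplication by $I+\nabla u$ changes $\|\cdot\|_\sB$ only by bounded factors. Step 1 is a standard John--Nirenberg argument; see \cite{Le} for its use with singular SDEs.

\begin{proof}[Proof of Theorem \ref{two}]
Until Step 5 the coefficients are assumed regular. Write $X=X^{1,s,x}$, $Y=X^{2,s,x}$ and $\mathcal L=\partial_t+L^2$. Choose $\bar q<q_1$ with $(p_1,\bar q)\in\mathcal J_1$, and let $E=L^{\bar q}_t\tilde L^{p_1}_x+L^{q_2}_t\tilde L^{p_2}_x$.

\emph{Step 1: properties of the norms.}
Apply Proposition \ref{key}(b) with $n=1$, $Q=g^2*\eta_\eps$ and $G=H=0$, and let $\eps\to0$. For $\zeta\in\{X,Y,\xi\}$ this gives
\begin{equation}\label{khas}
\E\exp\Big(\int_s^Tg^2(\zeta)\Big)\leq C(N)\qquad\text{whenever }\|g\|_E\leq N.
\end{equation}
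Define $\|\cdot\|_\sB$ and $\|\cdot\|_\sK$ for the moment with $Y$ in place of $\xi$. For $\varphi\in\mathcal C^1$, let $v_s(x)=\E\int_s^T\varphi(Y^{s,x})$. Then $\mathcal Lv=-\varphi$, and
\[
\int_s^t\varphi(Y)=v_s(x)-v_t(Y_t)+\int_s^t(\nabla v\,\sigma^2)(Y)\dd W.
\]
Taking the mean and the variance at $t=T$, we find
\begin{equation}\label{v}
\|v\|_{L^\infty}+\|\nabla v\|_\sK\lesssim\|\varphi\|_\sB.
\end{equation}
The Markov property gives Kac's bound $\E(\int_s^Tg^2(Y))^n\leq n!\,\|g\|_\sK^{2n}$. Together with the BDG inequality, it shows that for every $m$
\begin{equation}\label{jn}
\Big\|\int_s^\cdot\varphi(Y)\Big\|_m\lesssim\|\varphi\|_\sB,\qquad\Big\|\int_s^\cdot|g_1g_2|(Y)\Big\|_m\lesssim\|g_1\|_\sK\|g_2\|_\sK.
\end{equation}
The same holds for $\xi$ and its norms. By Girsanov's theorem and \eqref{khas}, the laws of $Y$ and $\xi$ have mutual densities with uniformly bounded second moments. So the Cauchy--Schwarz inequality and \eqref{jn} show that the norms defined through $Y$ and through $\xi$ are equivalent. We keep using $Y$. By \eqref{khas}, by Proposition \ref{key}(b) applied to $(\int_s^\cdot\dv F(Y),1)$, and by homogeneity,
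\begin{equation}\label{BK}
\|g\|_\sK\lesssim\|g\|_E,\qquad\|\dv F\|_\sB\lesssim\|F\|_E\quad(F\in\mathcal C^1).
\end{equation}

\emph{Step 2: for $\lambda$ large, $\phi=x+u$ satisfies}
\begin{equation}\label{mult}
\|\nabla\phi\,f\|_\sB\asymp\|f\|_\sB.
\end{equation}
Let $I=[t_0,t_1]$. By the Markov property, only $s\in I$ matter in the supremum defining $\|\one_I\varphi\|_\sB$, and $\|\one_I\varphi\|_\sB\leq2\|\varphi\|_\sB$. Let $v$ correspond to $\varphi=\one_If$ as in Step 1, so that $v_{t_1}=0$. For $s\in I$, It\^o's formula for $(v^j\partial_ju)(Y)$ gives
\[
\int_s^{t_1}(\nabla u\,f)(Y)=(v^j\partial_ju)_s(x)+\int_s^{t_1}\big(v^j\mathcal L\partial_ju+a^2_{il}\,\partial_iv^j\,\partial_{lj}u\big)(Y)+\int_s^{t_1}\big(\nabla(v^j\partial_ju)\sigma^2\big)(Y)\dd W.
\]
The third derivatives of $u$ can be put in divergence form. With $R=\partial_tu+\frac12a^2:D^2u$,
\[
v^j\mathcal L\partial_ju=\partial_j(v^jR)-R\dv v+v^j\big(b^2\cdot\nabla\partial_ju-\tfrac12\partial_ja^2:D^2u\big).
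\]
Put $\gamma=\one_I(|\partial_tu|+|D^2u|)$. On $I$ we have $|R|\lesssim\gamma$, and the Lebesgue integrand differs from $\partial_j(v^jR)$ by at most $C\gamma\big(|\nabla v|+|v|(|b^2|+|\nabla\sigma^2|)\big)$. The stochastic integrand is at most $C(|\nabla u||\nabla v|+|v|\gamma)$. Hence \eqref{v}, \eqref{jn}, \eqref{BK} and \eqref{zv} give
\[
\|\one_I\nabla u\,f\|_\sB\leq C\big(\|\nabla u\|_{L^\infty}+\|\gamma\|_E\big)\|\one_If\|_\sB\leq C\big(\lambda^{-\eps_0}+|I|^{1/\bar q-1/q_1}\big)\|\one_If\|_\sB.
\]
Fix $\lambda$ and a partition of $[0,T]$ into $N$ intervals such that $\|\nabla u\|_{L^\infty}\leq1/2$ and the last factor is at most $1/2$. On each interval,
\[
\tfrac12\|\one_If\|_\sB\leq\|\one_I\nabla\phi\,f\|_\sB\leq\tfrac32\|\one_If\|_\sB.
\]
Since $\|\varphi\|_\sB\leq\sum_I\|\one_I\varphi\|_\sB\leq2N\|\varphi\|_\sB$, this proves \eqref{mult}.

\emph{Step 3: the upper bound.}
Let $D_m$ and $\mathsf r$ be the left- and right-hand sides in the theorem, and take $m\geq2$. Put $\tilde\sigma=\nabla\phi\,\sigma^1$. Since $(\partial_t+L^1)\phi=\lambda u$, It\^o's formula gives
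\begin{equation}\label{dec}
\phi(Y)-\phi(X)=\Xi+A+V,
\end{equation}
where
\begin{gather*}
\Xi=\lambda\int_s^\cdot\big(u(Y)-u(X)\big)\dd t+\int_s^\cdot\big(\tilde\sigma(Y)-\tilde\sigma(X)\big)\dd W,\qquad A=\int_s^\cdot(\nabla\phi\,f)(Y)\dd t,\\
V=\frac12\int_s^\cdot\big((a^2-a^1):D^2u\big)(Y)\dd t+\int_s^\cdot(\nabla\phi\,\rho)(Y)\dd W.
\end{gather*}
By Steps 1 and 2, $\|A\|_{2m}\lesssim\|f\|_\sB$ and $\|V\|_{2m}\lesssim\|\rho\|_\sK$.

Let $g$ be the spatial maximal function of $|\nabla\sigma^1|+|D^2u|$. It is bounded in $E$ by the maximal theorem. The classical pointwise inequality for Sobolev functions gives
\[
|\tilde\sigma(x)-\tilde\sigma(y)|+|\sigma^1(x)-\sigma^1(y)|\lesssim|x-y|\,(g(x)+g(y)).
\]
Set $\Lambda=\int_s^\cdot(1+g^2(X)+g^2(Y))\dd t$ and $S=(\int_s^T|X-Y|^2\dd\Lambda)^{1/2}$. By \eqref{khas}, $\Lambda_T$ has bounded exponential moments of all orders. Also,
\begin{equation}\label{S}
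\|\Xi\|_m\lesssim\|S\|_{L^m_\omega},\qquad\Big|[X-Y]_T^{1/2}-\Big(\int_s^T|\rho|^2(Y)\Big)^{1/2}\Big|\lesssim S.
\end{equation}
Since $|X-Y|\leq2|\Xi|+2|A+V|$, the drift of $|\Xi|^{2m}$ is at most $C_2(|\Xi|^{2m}+|A+V|^{2m})\dd\Lambda$. It\^o's formula for $e^{-(C_2+1)\Lambda}|\Xi|^{2m}$ then gives
\[
\E\int_s^Te^{-(C_2+1)\Lambda}|X-Y|^{2m}\dd\Lambda\lesssim\|A+V\|_{2m}^{2m}\lesssim\mathsf r^{2m}.
\]
By H\"older's inequality, $S^{2m}$ is at most $\Lambda_T^{m-1}e^{(C_2+1)\Lambda_T}$ times the integral on the left. So $\|S\|_{L^m_\omega}\lesssim\mathsf r$ by the Cauchy--Schwarz inequality. With \eqref{dec} and \eqref{S}, this gives $D_m\lesssim\mathsf r$.

\emph{Step 4: the lower bound.}
We have $\|S\|_{L^2_\omega}\leq\|X-Y\|_4\|\Lambda_T\|_{L^2_\omega}^{1/2}\lesssim D_4$. By \eqref{S}, $\|\rho\|_\sK\lesssim D_4$. Solving \eqref{dec} for $A$ and using \eqref{mult}, we get $\|f\|_\sB\lesssim D_4$. Hence
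\[
\mathsf r\lesssim D_4\leq D_1^{1/7}D_8^{6/7}\lesssim D_1^{1/7}\mathsf r^{6/7},
\]
and so $\mathsf r\lesssim D_1$. The quadratic variation was used only to bound $\|\rho\|_\sK$, so it can be omitted if $\rho=0$.

\emph{Step 5: general coefficients.}
Under (KR), the pairs $(b^i*\eta_\eps,\sigma^i*\eta_\eps)$ are regular and satisfy \eqref{ell} and (KR) uniformly for small $\eps$. They converge to $(b^i,\sigma^i)$ in $E$. By Theorem \ref{main}(i), the corresponding processes $\zeta^\eps$ converge to $\zeta\in\{X,Y,\xi\}$ in every $L^m_\omega C_T$, uniformly in $(s,x)$. Estimate \eqref{khas} passes to the limit. If $\varphi$ is any of the four coefficients, we deduce that
\[
\limsup_{\eps\to0}\ \sup_{s,x}\Big\|\int_s^T|(\varphi*\eta_\eps)(\zeta^\eps)-\varphi(\zeta)|^2\Big\|_{L^m_\omega}\lesssim\|\varphi-\varphi*\eta_{\eps'}\|_E^2
\]
for every $\eps'>0$, by inserting the function $\varphi*\eta_{\eps'}\in\mathcal C^2$. The right-hand side tends to $0$ with $\eps'$. Hence both $D_m$ and $\mathsf r$ converge, and the theorem follows.
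\end{proof}

\subsection{Optimality}\label{secsharp}
The examples are built by choosing a space-time harmonic function first and reading off the drift from it.

\begin{proof}[Proof of Proposition \ref{sharp}]
For $\eps\in(0,1/2]$ and $\delta\in(0,1]$ put $\varrho=\delta^2+t+|x|^2$ and $\phi=x_1\varrho^{-\eps/2}$. Then
\[
\nabla\phi=\varrho^{-\eps/2}\Big(e_1-\eps\frac{x_1x}\varrho\Big),\qquad
\Big(\partial_t+\frac12\partial_{ii}\Big)\phi=-\frac{\eps x_1}{2\varrho^{1+\eps/2}}\Big(d+3-(2+\eps)\frac{|x|^2}\varrho\Big).
\]
Thus $\phi_t(X_t)$ is a martingale for the smooth drift
\[
b=\frac{\eps x_1}{2\varrho}\cdot\frac{d+3-(2+\eps)|x|^2/\varrho}{1-\eps x_1^2/\varrho}\,e_1,\qquad|b|\leq(d+3)\,\eps\,\varrho^{-1/2}.
\]
Since $|\nabla\phi_T|\leq2T^{-\eps/2}$, we obtain
\begin{equation}\label{low}
2^{-\eps/2}\delta^{1-\eps}=\phi_0(\delta e_1)-\phi_0(0)\leq2T^{-\eps/2}\,\E|X_T^{\delta e_1}-X_T^0|.
\end{equation}

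(a) Here $p>d$, so $\|b_t\|_{L^p}\lesssim\eps(\delta^2+t)^{-1/q}$. For small $\delta$ this gives $\|b\|_{L^q_tL^p_x}\lesssim\eps(\log(1/\delta))^{1/q}$. Take $\eps=c(\log(1/\delta))^{-1/q}$ in \eqref{low}. For the second claim, take $b^1=b(\cdot+\delta e_1)$ and $b^2=b$. The solutions started from $0$ are $X^{\delta e_1}-\delta e_1$ and $X^0$, and $b^1-b^2=\partial_1\int_0^\delta b(\cdot+se_1)\dd s$. The shift by $\delta e_1$ is negligible compared with the lower bound.

(b) Take $\eps=c_d\beta$. Then $|b|\leq\frac{d-2}2\beta|x|^{-1}$, so $b\in\bF(\beta,0)$ by Hardy's inequality. The claim follows from \eqref{low}.

(c) Suppose that $C$ exists. Take $b^2=\eps(\dv\Phi)e_1$, with $\Phi\in C_c^\infty((0,T)\times\R^d;\R^d)$. Divide the estimate by $\eps$ and let $\eps\to0$. If $\mathsf p_t$ is the density of $W_t$, we obtain $|\iint\Phi\cdot\nabla\mathsf p|\leq C\|\Phi\|_{L^q_tL^p_x}$. Hence $\nabla\mathsf p\in L^{q'}_tL^{p'}_x$. But $\|\nabla\mathsf p_t\|_{L^{p'}}=ct^{-1/2-d/(2p)}$, which is not in $L^{q'}(0,T)$ when $2/q+d/p\geq1$.
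\end{proof}

\section{Application: strong compactness of solutions}\label{appl}
Fix $X_0=x$. In \cite[Corollary 3.10]{GL}, solutions are shown to form a precompact subset of $L^m_\omega C_T$ when the coefficients obey uniform subcritical bounds and have some uniform regularity in time. It is conjectured in \cite[Remark 3.11]{GL} that the time regularity is unnecessary. We show that this is true for the drift, even on the critical line.

For the diffusion coefficient it is false. If $b=0$ and $\sigma^n_t=(2+\sin(2\pi nt/T))I$, then $\E|X^n_T-X^{n'}_T|^2=dT$ for $n\neq n'$. So some compactness of the diffusion coefficients must be assumed.

\begin{theorem}\label{comp}
Let $m\in[1,\infty)$.
\begin{itemize}
\item[(i)] There is $\beta_2=\beta_2(d,k,K)>0$ with the following property. Let $(b^n,\sigma^n)$ and $(b,\sigma)$ satisfy Assumption \ref{ass} with the same $K$, $M$ and $\beta\leq\beta_2$. If $b^n\to b$ in distributions and $\sigma^n\to\sigma$ in $L^1_{\rm loc}([0,T]\times\R^d)$, then $X^n\to X$ in $L^m_\omega C_T$.
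\item[(ii)] Let $E$ be critical or subcritical, and let $\mathcal A$ be a family of pairs satisfying \eqref{ell} and $\||b|+|\nabla\sigma|\|_E\leq M$. If the diffusion coefficients form a precompact set in $L^1_{\rm loc}([0,T]\times\R^d)$, then the solutions form a precompact set in $L^m_\omega C_T$. This holds for both It\^o and Stratonovich equations.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{kry} and Kac's bound, applied to the approximations \eqref{approx}, the $X^n$ are bounded in every $L^m_\omega C_T$. It therefore suffices to prove convergence in probability.

Fix $R>0$ and $\alpha\in C_c^\infty(\R^d;[0,\pi/2])$ with $\alpha=\pi/2$ on $B_{R+1}$. Define $(\hat b^n,\hat\sigma^n)$ by \eqref{path}, with this function $\alpha$ and with endpoints $(b,\sigma)$ and $(b^n,\sigma^n)$. These pairs satisfy Assumption \ref{ass} uniformly in $n$, with form bound $C\beta$. The corresponding solution $\hat X^n$ agrees with $X^n$ until it leaves $B_R$. Indeed, their approximations \eqref{approx}, built from a common $\ell$, agree up to the exit from $B_{R+1/2}$.

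We have $\|\hat\sigma^n-(\sigma,0)\|_\bF\lesssim\|\sin\alpha\,(\sigma^n-\sigma)\|_{L^{d+2}_{t,x}}\to0$. The fields $f^n=\hat b^n-b$ are bounded in $\bF$, are supported in a fixed ball, and tend to $0$ weakly in $L^2_{t,x}$. For $\eps>0$, \eqref{moll} gives
\[
f^n=\partial_tv^n+\dv F^n,\qquad v^n_t=\int_0^tf^n_s*\eta_\eps\dd s,\qquad\|F^n\|_\bF\leq C\eps.
\]
For fixed $\eps$, the functions $v^n$ and $\nabla v^n$ are equicontinuous, are supported in a fixed ball, and tend to $0$ pointwise. So they tend to $0$ uniformly. As $\eps$ is arbitrary, $\|f^n\|_{\bF^{-1}}\to0$. Theorem \ref{main}(iii) with $m=2$ gives $\hat X^n\to X$. Hence, for every $\theta>0$,
\[
\limsup_n\mathbb P\Big(\sup_t|X^n_t-X_t|>\theta\Big)\leq\mathbb P\Big(\sup_t|X_t|\geq R-1\Big).
\]
Let $R\to\infty$.

(ii) Take a sequence in $\mathcal A$ and write $|b^n|+|\nabla\sigma^n|\leq\sum_jg^{n,j}$, with $g^{n,j}$ bounded in $L^{q_j}_t\tilde L^{p_j}_x$. Along a subsequence, $\sigma^n\to\sigma$ almost everywhere, while $b^n$, $\nabla\sigma^n$ and $g^{n,j}$ converge weakly in $L^2_{\rm loc}$. By lower semicontinuity, the limit pair satisfies \eqref{ell} and $|b|+|\nabla\sigma|\in E$. By Lemma \ref{embed}, part (i) applies. In the Stratonovich case the drifts of the It\^o forms are again bounded in $E$, so the same argument works.
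\end{proof}

\begin{remark}
The flow of \cite{LZ} is a limit in probability of solutions whose coefficients are regular, have uniformly small form bounds, and converge in $L^2_{\rm loc}$. By Theorem \ref{comp}(i), for small $\beta$ it coincides with the solution used here. Thus Theorem \ref{main} applies to it.
\end{remark}

\end{document}
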